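\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\T}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\head}[1]{\par\medskip{\sc #1.}}
\newcommand{\done}{\quad$\Box$\par\medskip}

\title[Spaces of knots in 4-manifolds]{On the homology of spaces of knots
in simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed simply connected smooth 4-manifold with second Betti
number $b\ge 3$. We calculate the Betti numbers of the space of knots
$S^1\to M$ in all degrees up to $b$. They are polynomials in $b$, and their
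generating function is expressed through the Bernoulli numbers.

For knots with a fixed base point and direction, the Betti numbers in this
range equal those of the space of immersions, although the inclusion is not
a homology isomorphism. The main step is to show that the intersection form
of $M$ cancels the graph homology which governs the space of knots in $\R^4$.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Va} Vassiliev extended his spectral sequence for spaces of knots
from $\R^3$ to arbitrary manifolds. In dimensions above three it converges
to the cohomology of the loop space relative to the space of knots
$\Emb(S^1,M)$. He proposed to work it out for simply connected 4-manifolds.

Little of the cohomology of $\Emb(S^1,M)$ is known. Already for long knots
in $\R^4$ it is a graph homology \cite{LTV}, for which no formula is
available. Arone and Szymik \cite{AS} proved that the homotopy 1-type of
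$\Emb(S^1,M)$ does not depend on the smooth structure of a 4-manifold.
Knudsen and Kupers \cite{KK} proved this for the whole homotopy type when
$M$ is compact and simply connected. Moriya \cite{Mo} constructed a spectral
sequence with a computable initial term and applied it to the fundamental
group; see also Kosanovi\'c \cite{Ko}. The calculations that I know for a
general simply connected 4-manifold stop at degree~2.

We calculate the rational cohomology in a range of degrees that grows with
the manifold. Let $M$ be a closed simply connected smooth 4-manifold with
second Betti number $b\ge3$. Let $\mu$ and $\varphi$ be the M\"obius and
Euler functions, and $B_1=-\frac12$, $B_2=\frac16,\dots$ the Bernoulli
numbers. Put
$$P_\ell(t)=\sum_{r\mid\ell}\mu(\ell/r)\,t^{2(\ell-r)}
\bigl(1+b(-t)^r+t^{2r}\bigr)=1+O(t^\ell),$$
$$X(t)=\sum_{\ell\ge1}\frac{\varphi(\ell)}{\ell}
\left(-\log\bigl((1-t^{2\ell})P_\ell(t)\bigr)
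+\sum_{k\ge1}\frac{B_k}{k}
\Bigl(\frac{\ell\,t^{2\ell}}{P_\ell(t)}\Bigr)^{k}\right).$$

\head{Theorem 1} {\it For $i\le b$, the $i$-th Betti number $\beta_i$ of
$\Emb(S^1,M)$ is the coefficient of $t^i$ in}
$$1+(1+t)\Bigl(X(t)+t^3(1+t^2)\bigl(b+(b-1)t-t^2+t^3\bigr)\Bigr).$$

The first values are
$$\beta_1=b,\qquad \beta_2=\frac{b(b+1)}2,\qquad
\beta_3=\frac{b(b-1)(2b+5)}6,$$
$$\beta_4=\frac{3b^4+4b^3-15b^2-4b+24}{12}\qquad(b\ge4).$$
For the K3 surface the theorem gives $\beta_0,\dots,\beta_{22}$. They begin
with $1$, $22$, $253$, $3773$, $61503$, $1073018$.

Let $SM$ be the unit tangent bundle, and $\Emb_*(S^1,M)$ the fibre of the
evaluation map $\Emb(S^1,M)\to SM$ at the base point. Up to homotopy this
is the space of long knots in $M$ with a ball removed.

\head{Theorem 2} {\it For $i\le b$, the $i$-th Betti number of
$\Emb_*(S^1,M)$ is the coefficient of $t^i$ in}
$$\frac1{(1-t^2)(1-bt+t^2)}.$$

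This is also the Poincar\'e series of the corresponding space of
immersions, $\Omega SM$. Yet the inclusion fails to be a homology
isomorphism already in degree 3, see \S\,1.9.

The cohomology is approximated by a complex of labelled forests on the
circle. Its differential raises by one a grading that we call the
{\it level}. The calculation rests on three facts.
\medskip

{\bf 1. The intersection form cancels the negative levels.}
The graph homology of $\R^4$ lies at these levels. In $M$ the differential
can also cut an edge and insert the diagonal class. In degrees up to $b$
this operation is exact at all negative levels.
\medskip

{\bf 2. Levels above 1 see only small round circles.}
This holds in all degrees. The strata of curves with cusps play an
essential part here.
\medskip

{\bf 3. Rotation of the circle separates levels 0 and 1.}
The ordinary Euler characteristic sees only their difference. That of
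cyclic homology determines both.
\medskip

The plan of trapping cohomology between two vanishing lines for large $b$
follows Felder, Naef and Willwacher \cite{FNW}, who treated graph complexes
related to diffeomorphism groups. Euler characteristics of a similar kind
were found for knots in $\R^d$ by Turchin \cite{Tu2}. Our spectral sequence
is a close relative of Moriya's.

These theorems answer Vassiliev's question only in part. We claim nothing
about torsion or about degrees above $b$. We also use a filtration
different from his, and do not determine the individual differentials of
his sequence.

Section 1 describes the complex, calculates its cohomology and deduces the
theorems. Section 2 constructs the spectral sequence that relates the
complex to the space of knots. Coefficients are complex numbers throughout.

\section{The complex of forests and the main calculation}

\subsection{The complex.}

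Write $A=H^*(M)=\C\oplus V\oplus\C\omega$, where $V=H^2(M)$. Choose a basis
$v_1,\dots,v_b$ of $V$ with $v_\alpha v_\beta=\delta_{\alpha\beta}\omega$.

For a finite set $S$, let $G(S)$ be the graded commutative algebra
generated over $A^{\otimes S}$ by elements $g_{ij}=g_{ji}$ of degree 3,
where $i,j\in S$ may coincide. The relations are
$$x^{(i)}g_{ij}=x^{(j)}g_{ij},\qquad
g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0,$$
where $x^{(i)}$ denotes $x\in A$ placed in the $i$-th factor. The
differential vanishes on $A^{\otimes S}$, and
$$dg_{ij}=\omega^{(i)}+\omega^{(j)}+\sum_\alpha v_\alpha^{(i)}v_\alpha^{(j)},
\qquad\text{so that}\quad dg_{ii}=(b+2)\,\omega^{(i)}.$$
This is the algebra of Kriz and Totaro \cite{Kr}, \cite{To}, with the free
generators $g_{ii}$ added. We call $g_{ij}$ an {\it edge} if $i\ne j$, and
$g_{ii}$ an {\it asterisk}.

If $S$ is ordered, $G(S)$ has the following standard basis. Take an
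{\it increasing forest} on $S$, that is, a graph in which each vertex is
joined to at most one smaller vertex. Put a label $1$, $v_\alpha$ or
$\omega$ on each of its trees, and asterisks at any set of vertices. The
smallest vertex of a tree is its {\it root}. A vertex is {\it occupied}
if it carries an edge, an asterisk or a label other than 1.

Any map of sets $S\to S'$ induces a map of differential algebras
$G(S)\to G(S')$. Place the points of $[n]=\{0,\dots,n\}$ on a circle, and
let $\partial_i$ merge the point $i$ with the next one. Then
$n\mapsto G([n])$ is a cyclic object.

\head{Definition} The complex $C$ is the normalized total complex of
$G([\bullet])$. Its differential is $\delta+(-1)^nd$, where
$\delta=\sum(-1)^i\partial_i$. It is a free module over
$G([0])=A\otimes\Lambda[g_{00}]$, and we put
$\bar C=C\otimes_{G([0])}\C$.
\medskip

A basis of $C$ consists of the monomials in which all points except
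possibly $0$ are occupied. Suppose that a monomial on $[n]$ has labels of
total degree $2m$, and $e$ edges and asterisks. We set
$$\text{degree}=2m+3e-n,\qquad \text{weight}=m+2e,\qquad
\text{level}=m+e-n.$$
Thus the degree is the sum of the weight and the level. The differential
preserves the weight and raises the level by 1. The weight is at least the
number of occupied points, so $C$ is finite-dimensional in each weight. We
write $H^\lambda_w$ for cohomology of level $\lambda$ and weight $w$.

\subsection{Three propositions.}

The first one is proved in Section 2.

\head{Proposition 1} {\it There are spectral sequences
$$H(C)\Rightarrow H^*(\Emb(S^1,M)),\qquad
H(\bar C)\Rightarrow H^*(\Emb_*(S^1,M)).$$
Their differentials raise the degree by $1$ and the level by at least $2$.
No non-zero differential ends at a level $\ge2$.}

\head{Proposition 2} {\it Let $u>0$. The groups $H^{-u}_w(C)$ and
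$H^{-u}_w(\bar C)$ vanish unless $w\ge b+2u$. Moreover, $H(\bar C)$ vanishes
at all positive levels.}

\head{Proposition 3} {\it The only non-zero groups $H^\lambda_w(C)$ with
$\lambda\ge2$ are}
$$H^2_3\cong H^2_5\cong V,\qquad H^3_4\cong H^3_6\cong\C.$$

\subsection{Complexes of matchings.}

Let $\Gamma$ be a graph on $m$ vertices without loops or multiple edges.
Let $K_u(\Gamma)$ be spanned by exterior products of $u$ disjoint edges of
$\Gamma$, with a vector of $V$ at each of the $m-2u$ unmatched vertices.
The differential $\partial\colon K_u\to K_{u-1}$ is the alternating sum of
the operations that delete one edge and put
$\sum v_\alpha\otimes v_\alpha$ at its ends.

\head{Lemma 1} {\it If $u>0$ and $m<b+2u$, then $H_u(K(\Gamma))=0$.}
\medskip

For complete graphs this is contained in \cite{SSW}. We use a Laplacian, as
is done for ordinary matching complexes in \cite{DW}.
\medskip

{\it Proof.} Declare the monomials in the edges and the $v_\alpha$
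orthonormal, and put $r=m-2u$. The adjoint $\partial^*$ adds an edge $f$
between two unmatched vertices and applies the contraction $c_f$ to their
vectors. In $\partial\partial^*+\partial^*\partial$, the terms that delete
one edge and add a disjoint one cancel. What remains is
$$ub+\sum_fc_f^*c_f+R.$$
Here $f$ runs over the edges with both ends unmatched. The operator $R$ is
the sum of all moves that replace an edge $ij$ of the matching by an edge
$ik$ of $\Gamma$, with $k$ unmatched, and carry the vector from $k$ to $j$.
Since $b>r$, it suffices to prove that $R\ge-ur$.

The operator $R$ is a compression of the same operator for the complete
graph, so we may assume $\Gamma$ complete. Regard $K_u$ as the
antisymmetric part of the space of matchings with numbered edges. Then
$R=R_1+\dots+R_u$, where $R_a$ moves the $a$-th edge. With the other edges
fixed, $R_a$ acts on
$\operatorname{Ind}_{S_2\times S_r}^{S_{r+2}}V^{\otimes r}$ as
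$\Sigma_{r+2}-\Sigma_r-1$. Here $\Sigma_{r+2}$ is the sum of all
transpositions, and $\Sigma_r$ is the sum of the transpositions of
unmatched vertices.

The sum of all transpositions acts on an irreducible representation as the
sum of the contents of the boxes of its Young diagram. By Pieri's rule, the
eigenvalues of $R_a$ are therefore $c+c'-1$, where $c,c'$ are the contents
of two boxes added in different columns to a diagram with $r$ boxes. If
these columns have numbers $j<j'$ and heights $h,h'$, then
$$c+c'-1=(j-1-h)+(j'-1-h')-1\ge-h-h'\ge-r.$$
Hence $R\ge-ur$.\done

\subsection{Negative levels: proof of Proposition 2.}

Filter $C$ by the degree of the coefficient in $G([0])$. The associated
graded complex is $G([0])\otimes\bar C$, with zero differential on the
first factor. This factor has non-negative levels and weights, so it is
enough to treat $\bar C$. We simplify it in three steps.

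{\it Removing $\omega$.} Let $C^\circ$ be the quotient of $\bar C$ obtained
by setting all $\omega^{(j)}$ and all $g_{0j}$ equal to zero. These
elements generate an ideal preserved by $d$ and by the simplicial
operators. We claim that $\bar C\to C^\circ$ is a quasi-isomorphism, already
for the differential $d$.

In a basis monomial, regard each subtree attached to $0$ as a separate tree
with a new label $\eta$. Filter by the number of factors $g_{ij}$ with
$i,j\ge1$. The graded differential acts on the labels only, by
$\eta\mapsto\omega$. The complex spanned by $1,v_\alpha,\omega,\eta$ has
cohomology $\C\oplus V$, and the claim follows.

{\it Removing the asterisks.} Filter $C^\circ$ by the number of asterisks.
Before normalization, the graded object is the tensor product of the
quotient without asterisks and the bar construction of $\Lambda[g]$. By the
Eilenberg--Zilber theorem its cohomology is
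\begin{equation}\label{N}
H(N)\otimes\langle a_0,a_1,a_2,\dots\rangle,\qquad
a_m=g_{11}g_{22}\cdots g_{mm}.
\end{equation}
The class $a_m$ has level 0 and weight $2m$. The complex $N$ is spanned by
increasing forests on $\{1,\dots,n\}$ with labels $1$ or $v_\alpha$ and
with all vertices occupied. Call a tree {\it blank} if its label is 1. A
forest with $u$ blank trees has level $-u$. In particular, there are no
positive levels.

{\it Cutting the first edges.} Filtering $N$ by $n$, we may discard
$\delta$. Since $V\cdot V=0$ in $N$, the differential $d$ acts on blank
trees only. It deletes an edge and labels the two pieces by
$\sum v_\alpha\otimes v_\alpha$.

The two smallest vertices $i<j$ of a blank tree are always joined; call
this its {\it first edge}. To a monomial assign the increasing forest $F$
obtained by deleting the first edges of all blank trees and forgetting the
labels. If $d$ deletes a first edge, $F$ does not change. If $d$ deletes
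another edge, with larger end $k>j$, then the root $j$ of $F$ is replaced
by $k$.

Filter by the sum of the roots of $F$. The graded complex is
$\bigoplus_FK(\Gamma_F)$. The vertices of $\Gamma_F$ are the trees of $F$,
and two trees are adjacent if their roots are the two smallest vertices of
their union. The summand $K(\Gamma_F)$ has weight $\sum(2|T|-1)$, the sum
being over the trees $T$ of $F$. This is at least the number of vertices of
$\Gamma_F$, so Lemma 1 completes the proof.\done

\subsection{Hochschild complexes of graphs.}

Let $\Gamma$ be a finite connected graph with oriented edges; loops and
multiple edges are now allowed. The complex $\CH(\Gamma)$ has a copy of $A$
at each vertex and the normalized bar construction of $A$ along each edge.
A chain thus consists of labels in $A$ at the vertices and finitely many
interior points with labels of positive degree. Its level is its weight
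minus the number of interior points. This complex is the algebraic
counterpart of the spaces of maps of graphs to $M$ in \cite[\S\,2.4]{Va}.

Contraction of an edge gives a chain map. It kills the chains with a point
inside this edge, and it is a quasi-isomorphism if the edge is not a loop.
Let $\CH'(\Gamma)$ be the kernel of the contraction $\CH(\Gamma)\to A$ of
all edges.

\head{Lemma 2} {\it The cohomology of $\CH'(\Gamma)$ vanishes at levels
$\ge2$.}
\medskip

{\it Proof.} We may assume that $\Gamma$ is a wedge of $r$ circles. The
quadratic dual of $A$ is
$$U=\C\langle x,y,z_3,\dots,z_b\rangle/(xy+yx+z_3^2+\dots+z_b^2).$$
The words not containing $xy$ form a basis of $U$. Hence $U$ and $A$ are
Koszul, and $\operatorname{Tor}^A(\C,\C)=U^*$ lies at level 0.

Filtering $\CH(\Gamma)$ by the degree of the vertex label, we see that its
cohomology is that of the complex
$$(U^*)^{\otimes r}\to V\otimes(U^*)^{\otimes r}\to
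\omega\otimes(U^*)^{\otimes r},$$
placed at levels $0,1,2$. The last cokernel is dual to the space of tensors
in $U^{\otimes r}$ annihilated by the graded adjoint action of all
generators of $U$. We show that these tensors are scalars. Level 2 is then
spanned by $\omega$, which maps to a non-zero element of $A$, and the lemma
follows.

Take the lexicographically highest multidegree of a non-scalar invariant
tensor, and the first factor in which this multidegree is positive. Look at
the part of the invariance equation in which the degree of this factor is
raised by one. It gives a non-zero $f\in U$ of some degree $n>0$ such that
$\xi f=\pm f\xi$ for all generators $\xi$.

Multiplication by $z_3$ on either side takes basis words to basis words. So
$z_3f=\pm fz_3$ holds in the free algebra, and $f$ is a multiple of
$z_3^n$. But $xz_3^n$ and $z_3^nx$ are different basis words, a
contradiction.\done

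\subsection{Contracting an edge to an asterisk.}

Let $\T_k$ be the span of the trees with vertices $0,\dots,k-1$, modulo the
three-term relation. For $\tau\in\T_{k+1}$ and $i<k$ we have
$$\partial_i\tau=g_{ii}\cdot\res_i\tau,\qquad \res_i\tau\in\T_k.$$
Here $\res_i$ contracts the edge between $i$ and $i+1$. If this edge is
absent, the merged graph has a cycle and is zero.

\head{Lemma 3} {\it For $1\le p\le k$, the map
$\sum_{i<p}(-1)^i\res_i\colon\T_{k+1}\to\T_k$ is onto.}
\medskip

{\it Proof.} Following Arnold, identify $g_{ij}$ with the form
$d\log(z_i-z_j)$. Then $\res_i$ is the residue along $z_{i+1}=z_i$. For a
word $\sigma=\sigma_1\cdots\sigma_k$ containing each vertex once, put
$$[\sigma]=\frac{d(z_1-z_0)\wedge\dots\wedge d(z_{k-1}-z_{k-2})}
{(z_{\sigma_2}-z_{\sigma_1})\cdots(z_{\sigma_k}-z_{\sigma_{k-1}})}.$$
Up to sign this is the path through the vertices in the order $\sigma$, and
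paths span $\T_k$. The map $(-1)^i\res_i$ contracts a subword $i,i+1$ with
sign $+$ and a subword $i+1,i$ with sign $-$. It gives zero if these two
letters are not adjacent.

It suffices to prove surjectivity on the vector spaces freely spanned by
words. The transposed map is $D^+-D^-$. Here $D^+$ is the sum over $i<p$ of
the operations that raise all letters above $i$ by one and replace $i$ by
$i,i+1$; in $D^-$ the replacement is $i+1,i$. The map $D^+$ preserves the
number of descents of a word, and $D^-$ raises it. So we need only prove
that $D^+$ is injective.

Split the letters less than $p$ into maximal subwords of the form
$j,j+1,\dots,j'$. In the target do the same with $p+1$ in place of $p$. A
word is determined by the lengths $m_1,\dots,m_s$ of these subwords and the
word obtained by contracting them. The map $D^+$ preserves the contracted
word, and acts on the monomial $x_1^{m_1}\cdots x_s^{m_s}$ as
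$\sum x_j^2\,\partial/\partial x_j$. This operator is injective on
polynomials divisible by $x_1$, as the highest power of $x_1$ shows.\done

\subsection{Upper levels: proof of Proposition 3.}

Let $L(S)$ be the quotient of $G(S)$ by the relations $x^{(i)}=x^{(j)}$ for
all $i,j\in S$ and $x\in A$. Let $C^\loc$ be the corresponding normalized
complex, and $C'$ the kernel of $C\to C^\loc$.

\head{Lemma 4} {\it The cohomology of $C'$ vanishes at levels $\ge2$. Hence
$H(C)\to H(C^\loc)$ is an isomorphism at these levels.}
\medskip

{\it Proof.} Filtering by the total number of factors $g_{ij}$, we may
discard $d$. Next filter by the number of asterisks. As in (\ref{N}), the
first term of the resulting spectral sequence is
\begin{equation}\label{ast}
H(C'_0)\otimes\langle a_m,\ g_{00}a_m:\ m\ge0\rangle,
\end{equation}
where $C'_0$ is the quotient of $(C',\delta)$ by the asterisks. The class
$a_m$ has level 0, and $g_{00}a_m$ has level 1.

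Consider $C'_0$. Call a point {\it marked} if it is $0$ or an end of an
edge, and filter by the number of marked points. Suppose that the marked
points lie in $c$ trees. Let $\Gamma$ be the circle with the marked points
of each tree glued together. The corresponding summand of the graded
complex is $\CH'(\Gamma)$ tensored with $c$ spaces of trees, and its level
is shifted by $1-c$. By Lemma 2 its cohomology lies at levels $\le2-c$.

The monomials with $c=1$ span a subcomplex $Q\subset C'_0$. We conclude
that $H(C'_0)$ vanishes at levels $\ge2$ and that $H^1(Q)\to H^1(C'_0)$ is
onto. So the only terms of (\ref{ast}) at levels $\ge2$ are
$H^1(C'_0)\otimes g_{00}a_m$. We show that the first differential kills
them. It commutes with shuffle multiplication by the cycles $a_m$, so we
may take $m=0$.

In $C'_0$ a merger of two points of the same tree gives zero. Therefore $Q$
is a direct sum of complexes $\T_k\otimes\CH_I$. Here $k$ is the number of
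marked points, and $I$ is a non-empty subset of the $k$ arcs between them.
The complex $\CH_I$ consists of the chains on the wedge of $k$ circles that
have interior points on exactly the arcs of $I$.

Let $x$ be a cocycle of level 1 in $Q$. In $C'$ its coboundary is a sum
over the arcs not in $I$, each of which is contracted to an asterisk. Let
$\theta(x)$ be this sum with the asterisks erased. The first differential
sends the class of $x$ to $\pm\theta(x)\otimes g_{00}$. Indeed, the
coefficient of $g_{00}$ is extracted by the simplicial map
$g_{ii}\mapsto1$, and the coefficient of $a_1$ lies in $H^2(C'_0)=0$.

It remains to show that $\theta$ is onto on $H^1(Q)$. Let $p\ge1$ be the
number of marked points from $0$ up to the first arc of $I$. Write
$\theta=\theta_1+\theta_2$, where $\theta_1$ lowers $p$ by one and
$\theta_2$ preserves it. The summand with parameters $(k,p)$ receives from
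the corresponding summand with parameters $(k+1,p+1)$ the map
$$\theta_1=\sum_{i<p}(-1)^i\res_i\otimes\,\mathrm{id}.$$
This is onto by Lemma 3. For fixed $k$, descending induction on $p\le k$
shows that $\theta$ is onto.\done

We now calculate $H(C^\loc)$. In $L([n])$ the elements $g_{ij}-g_{00}$ are
closed and satisfy the three-term relation. They generate a simplicial
algebra $F(n)$, and $L([n])=G([0])\otimes F(n)$. Hence
\begin{equation}\label{loc}
H(C^\loc)=(\C\oplus V\oplus Vg_{00}\oplus\C\omega g_{00})\otimes H(F).
\end{equation}
The four summands of the first factor have levels $0,1,2,3$ and weights
$0,1,3,4$.

Identify $F(n)$ with the algebra of the $g_{ij}$ modulo $g_{00}$. For
$i,j\ge1$ put
$$f_{ij}=g_{ij}-g_{0i}-g_{0j},\qquad f_{\infty j}=-g_{0j}.$$
On Arnold's forms with $z_0=0$ this is the substitution $z\mapsto1/z$. So
the new generators satisfy the same defining relations as the old ones,
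with $\infty$ in place of $0$. Merging $i$ with $0$ kills all $f_{ij}$ and
$f_{\infty i}$.

Let $F_0(n)$ be generated by the $f_{ij}$ with $1\le i,j\le n$. Then $F(n)$
is a free $F_0(n)$-module with basis $1,f_{\infty1},\dots,f_{\infty n}$.
The $f_{\infty j}$ span the reduced simplicial chains of a circle. Hence
$$H(F)=H(F_0)\otimes\langle1,a\rangle,$$
where $a$ has level 0 and weight 2.

The normalized complex of $F_0$ is Vassiliev's complex for long knots in
$\R^4$, denoted $CT_*D^{even}$ in \cite{Tu1}. Turchin proves there that its
cohomology with $i>0$ edges and asterisks on $j$ points vanishes for
$j\le i+1$, that is, on and above the ``upper line''. In our terms,
$H(F_0)$ at levels $\ge-1$ consists of the constants. Now (\ref{loc}) and
Lemma 4 give Proposition 3.\done

\subsection{Rotation of the circle.}

Let $\tilde G(m)$ be the span of the monomials on $m$ points in which all
points are occupied. For a permutation $\sigma$ of the points, let
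$\operatorname{tr}\sigma$ be its graded trace, in which an element of
degree $i$ in the algebra and weight $w$ is counted with the factor
$(-1)^i(-t)^w$. Let $z(\sigma)$ be the number of cycles of $\sigma$. Define
numbers $X_w$ by
\begin{equation}\label{X}
\sum_{w}X_wt^w=\sum_{m\ge1}\frac1m\sum_{\sigma\in\Z/m}
(-1)^{z(\sigma)}\operatorname{tr}\bigl(\sigma\mid\tilde G(m)\bigr).
\end{equation}

\head{Proposition 4} {\it Let $0<w\le b+1$ and
$h^\lambda=\dim H^\lambda_w(C)$. Then}
$$h^0=X_w+h^2-h^3,\qquad h^1=X_w+2h^2-2h^3.$$

{\it Proof.} Consider the weight $w$ part of Connes' complex
$\bigoplus_nG([n])_{\Z/(n+1)}$, where rotations act with their signs. Let
$Z^\lambda$ be its cohomology at level $\lambda+1$.

Filter this complex by the number of factors $g_{ij}$, and then by the
number $m$ of occupied points, $1\le m\le w$. In the graded complex, the
unoccupied points between two consecutive occupied ones form the
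unnormalized chain complex of a point. So the graded cohomology is
$\bigoplus_m\tilde G(m)_{\Z/m}$. It follows that $Z$ is finite-dimensional
and that $\sum(-1)^\lambda\dim Z^\lambda=X_w$.

Connes' exact sequence \cite[Chapter 2]{Lo} reads
$$\cdots\to H^\lambda_w\to Z^{\lambda-1}\to Z^{\lambda+1}\to
H^{\lambda+1}_w\to\cdots.$$
By Propositions 2 and 3, $H^\lambda_w=0$ unless $0\le\lambda\le3$. Since
$Z$ is finite-dimensional, $Z^\lambda=0$ unless $0\le\lambda\le2$. We get
$Z^0\cong H^0_w$, $Z^2\cong H^3_w$, and an exact sequence
$$0\to Z^1\to H^1_w\to Z^0\to Z^2\to H^2_w\to Z^1\to0.$$
By Proposition 3, at least one of $H^2_w$ and $H^3_w$ is zero. Hence the map
$Z^2\to H^2_w$ vanishes and $Z^1\cong H^2_w$. Thus $X_w=h^0-h^2+h^3$ and
$h^1=h^0+h^2-h^3$.\done

\subsection{Generating functions and proofs of the theorems.}

Define a linear map $\Theta$ on polynomials in $q$ by
$$\Theta(q^j)=q(q-\varepsilon)\cdots(q-(j-1)\varepsilon).$$

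\head{Lemma 5} {\it The map $\Theta$ extends continuously to a map
$\C[[1-q]]\to\C[[1-q,\varepsilon]]$, and}
$$\Theta(1/q)=\frac1{q+\varepsilon},\qquad
\Theta(-\log q)=-\log q+\sum_{k\ge1}\frac{B_k}k
\Bigl(\frac\varepsilon q\Bigr)^k.$$

{\it Proof.} The polynomial $\Theta((-q)^n)$ counts increasing forests on
$n$ vertices, with a factor $-q$ for each root and $\varepsilon$ for each
edge. In $\Theta((1-q)^n)$ the factor for an isolated vertex becomes $1-q$.
So this polynomial has order at least $n/2$ in $1-q$ and $\varepsilon$,
which gives continuity.

The following identities are clear on monomials:
$$\Theta(qf)(q)=q\,(\Theta f)(q-\varepsilon),\qquad
(\Theta f)(q+\varepsilon)-(\Theta f)(q)=\varepsilon\,\Theta(f'),$$
$$(q\partial_q+\varepsilon\partial_\varepsilon)\Theta f=\Theta(qf').$$
The first gives $\Theta(1/q)$. By the other two, $Y=\Theta(-\log q)$
satisfies
$$Y(q+\varepsilon)-Y(q)=-\frac{\varepsilon}{q+\varepsilon},\qquad
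(q\partial_q+\varepsilon\partial_\varepsilon)Y=-1.$$
These equations determine $Y$ up to a constant. The stated series satisfies
them, being the asymptotic expansion of
$-\psi(1+q/\varepsilon)-\log\varepsilon$, where $\psi$ is the digamma
function. Both series vanish at $q=1$, $\varepsilon=0$.\done

By Proposition 2, negative levels occur only in degrees $\ge b+1$. So a
differential of Proposition 1 that starts in a degree $\le b$ ends at a
level $\ge2$, and is zero. Therefore in degrees $\le b$ the cohomology of
the two spaces of knots is $H(C)$ and $H(\bar C)$ respectively.
\medskip

{\it Proof of Theorem 2.} In weights $\le b$, $H(\bar C)$ lies at level 0.
So the $i$-th Betti number is the Euler characteristic of $\bar C$ in
weight $i$, taken with respect to the level.

In the complex $N$ an edge contributes $t^2$. A root contributes $bt-1$,
unless it is isolated, in which case it contributes $bt$. With $q=1-bt$ and
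$\varepsilon=t^2$, the Euler characteristic of $N$ is
$$\sum_{n\ge0}\Theta\bigl((1-q)^n\bigr)=\Theta(1/q)=\frac1{1-bt+t^2}.$$
The classes $a_m$ in (\ref{N}) supply the factor $1/(1-t^2)$.\done

{\it Proof of Theorem 1.} We identify the series (\ref{X}) with $X(t)$,
using the standard character calculation for configuration spaces
\cite{LS}, \cite{Ge}. With our signs and weights, the cycle index of the
spaces of trees $\T_k$ is
$$t^{-2}\sum_{r\ge1}\frac{\mu(r)}r\log(1+t^{2r}p_r).$$
A labelled forest is a set of labelled trees. So its cycle index is the
plethystic exponential, in the variable $s=-t$, of the product of this
series with $1+bs+s^2$. This equals
$$\prod_{\ell\ge1}(1+t^{2\ell}p_\ell)^{P_\ell(t)/(\ell t^{2\ell})}.$$
The asterisks add a factor $1-t^{2\ell}$ for each cycle of length $\ell$.
Thus a permutation with $j$ cycles, all of length $\ell$, has trace
$\Theta(q^j)$ on the algebra $G$, where
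$$q=(1-t^{2\ell})P_\ell(t),\qquad
\varepsilon=\ell\,t^{2\ell}(1-t^{2\ell}).$$

By inclusion and exclusion, its trace on $\tilde G(\ell j)$ is
$\Theta((q-1)^j)$. The group $\Z/\ell j$ contains $\varphi(\ell)$ such
permutations. Hence (\ref{X}) equals
$$\sum_{\ell\ge1}\frac{\varphi(\ell)}\ell\sum_{j\ge1}
\frac{\Theta((1-q)^j)}j
=\sum_{\ell\ge1}\frac{\varphi(\ell)}\ell\,\Theta(-\log q),$$
which is $X(t)$ by Lemma 5.

By Proposition 3, the generating functions of $h^2$ and $h^3$ by weight are
$h^2(t)=bt^3(1+t^2)$ and $h^3(t)=t^4(1+t^2)$. By Proposition 4, the
Poincar\'e series modulo $t^{b+1}$ is
$$1+(X+h^2-h^3)+t(X+2h^2-2h^3)+t^2h^2+t^3h^3.$$
This equals $1+(1+t)\bigl(X+(1+t)h^2-(1+t-t^2)h^3\bigr)$, the series of
Theorem~1.\done

{\sc Remark.} The restriction $H^3(\Omega SM)\to H^3(\Emb_*(S^1,M))$ has a
kernel of dimension at least $b$. Indeed, the construction of Section 2,
applied to the powers of $SM$, shows that this map is induced by the
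subcomplex of $\bar C$ without edges. Let $E\subset V^{\otimes3}$ be the
$2b$-dimensional space spanned by
$$\sum_\alpha v_\alpha\otimes v\otimes v_\alpha
\quad\text{and}\quad
\sum_\alpha(v\otimes v_\alpha\otimes v_\alpha
+v_\alpha\otimes v_\alpha\otimes v),\qquad v\in V.$$
The two adjacent contractions of an element $x\in E$ give the same vector
$u$. So if $x\ne0$, adding a multiple of the shuffle product $a_1*u$ makes
it a non-trivial cocycle of this subcomplex.

In $C^\circ$ the coboundary of $g_{12}$ identifies $a_1$ with
$\pm\sum v_\alpha\otimes v_\alpha$. Hence all these cocycles are
cohomologous to elements of $E$. But the first family of generators of $E$
consists, up to sign, of the coboundaries of $g_{13}v^{(2)}$.

\section{Construction of the spectral sequence}

\subsection{The cosimplicial model.}

Let $\cX^n$ be Sinha's compactification of the space of $n+1$ distinct
points of $M$ with unit tangent vectors \cite{Si1}. A point of $\cX^n$
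records points $x_0,\dots,x_n\in M$, which may coincide, and their vectors
$u_{ii}$. When $x_i=x_j$, it also records a unit direction of collision
$u_{ij}\in T_{x_i}M$. Doubling a point along its vector and forgetting a
point make $\cX^\bullet$ a cosimplicial space. The proper projection
$\pi\colon\cX^\bullet\to M^{\bullet+1}$ is cosimplicial. We use two known
facts.

(a) The inclusion of the configurations of distinct points in $\cX^n$ is a
homotopy equivalence. The same holds over products of small balls which are
pairwise equal or disjoint \cite{Si1}.

(b) The space $\Emb(S^1,M)$ is weakly equivalent to the homotopy limit of
$\cX^\bullet$. Since $M$ is simply connected, the cohomology spectral
sequence of $\cX^\bullet$ converges. That is, the direct sum total complex
of the cochains of $\cX^\bullet$ computes $H^*(\Emb(S^1,M))$. See
\cite{Si2}, and \cite{Mo} for closed knots.

Let $\cX^n_*$ be the fibre of the bundle $\cX^n\to SM$ given by
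$(x_0,u_{00})$. The space $SM$ is simply connected. By the Eilenberg--Moore
theorem, passing to the fibre is a derived tensor product on cochains, and
this commutes with direct sum totalization. Hence the cochains of
$\cX^\bullet_*$ compute $H^*(\Emb_*(S^1,M))$.

\subsection{The weight filtration.}

Totaro \cite{To} describes the Leray spectral sequence of the inclusion of
the configuration space of an oriented manifold in its Cartesian power. In
our case its second term is $G([n])$ without the asterisks, and its first
non-zero differential is $d$. By (a), the second term for $\pi$ is
$G([n])$. The asterisks come from the sphere bundles and transgress to the
Euler class $(b+2)\omega$.

The element $g_{ij}$ is the section of $R^3\pi_*\C$ which, at points with
$x_i=x_j$, is the pull-back by $u_{ij}$ of the generator of $H^3(S^3)$. The
antipodal map of $S^3$ has degree one. It follows that the cosimplicial
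operators act on the generators, and hence on all of $G([n])$, as in
\S\,1.1.

Realize the Leray filtration on a functorial cochain complex
$\cK=\cK(\cX^n)$, for instance by Godement resolutions and canonical
truncation of $R\pi_*\C$. Only the sheaves $R^{3e}\pi_*\C$ are non-zero.
Let $\tau_e\cK$ be the part coming from the truncation at $3e$. Then the
cohomology of $\tau_e/\tau_{e-1}$ is the part of $G([n])$ with $e$ factors
$g_{ij}$, and the connecting map is $d$.

Now apply Deligne's shift of the filtration:
$$W_w\cK^m=\{x\in\tau_{2w-m}\cK^m:\ dx\in\tau_{2w-m-1}\cK^{m+1}\}.$$
An element of $G([n])$ of degree $m$ with $e$ factors $g_{ij}$ has weight
$(m+e)/2$. By \cite[Proposition 1.3.4]{De}, the quotient $W_w/W_{w-1}$ maps
naturally and quasi-isomorphically to the weight $w$ part of $(G([n]),d)$.

The filtration $W$ of $\Tot\cK(\cX^\bullet)$ is exhaustive and vanishes for
$w<0$. So its spectral sequence converges, and its first term is $H(C)$.
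The differentials raise the degree by 1 and lower the weight. Therefore
they raise the level by at least 2.

The same construction applies to $\cX^\bullet_*\to M^\bullet$. Totaro's
sheaves are sums of constant sheaves on partial diagonals. By proper base
change, the second Leray term is now $G([n])\otimes_{G([0])}\C$. We obtain a
spectral sequence with first term $H(\bar C)$. By Proposition 2 it has no
terms at levels $\ge2$.

\subsection{Small round circles.}

It remains to prove the last statement of Proposition 1 for closed knots.

Let $\cY^n\subset\cX^n$ be the part where all the $x_i$ coincide. It is a
bundle over $M$, and its second Leray term is $L([n])$. The construction of
\S\,2.2 gives a spectral sequence
$$H(C^\loc)\Rightarrow H^*(\Tot\cK(\cY^\bullet)),$$
which receives a map from ours. By Lemma 4 this map is an isomorphism of
first terms at levels $\ge2$. No differential starts at these levels, since
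the levels $\ge4$ are empty. By induction on the page, it is enough to show
that no differential ends at these levels in the sequence of $\cY^\bullet$.

By Proposition 3 the terms in question have dimensions $b$, $b+1$, $1$ in
degrees $5$, $7$, $9$. So we must show that
$W_{i-2}H^i(\Tot\cK(\cY^\bullet))$ has at least these dimensions for
$i=5,7,9$.

Let $\cZ^n$ be the $(n+1)$-fold fibre power of $SM$ over $M$. The cochains
of $\cZ^\bullet$ compute the cohomology of the space $\mathcal L$ of loops
in the fibres of $SM\to M$, because these fibres are simply connected. The
first term of the weight spectral sequence of $\cZ^\bullet$ is
$$(\C\oplus V\oplus Vg_{00}\oplus\C\omega g_{00})\otimes
\langle a_0,a_1,\dots\rangle.$$
All its classes of odd degree have level at least 2. Hence for odd $i$ the
forgetful map $\cY^\bullet\to\cZ^\bullet$ sends $H^i(\mathcal L)$ into
$W_{i-2}H^i(\Tot\cK(\cY^\bullet))$.

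Let $\Phi$ be the bundle of orthonormal 2-frames of $M$. A frame determines
a parametrized round circle in a tangent space. The directions of its chords
and tangents define a cosimplicial map
$\Phi\times\Delta^\bullet\to\cY^\bullet$. For odd $i$ we obtain maps
$$H^i(\mathcal L)\to W_{i-2}H^i(\Tot\cK(\cY^\bullet))\to H^i(\Phi).$$
Their composition is induced by the map $\Phi\to\mathcal L$ that sends a
circle to its loop of unit tangents.

This is a map of bundles over $SM$. On the fibres it is the map
$S^2\to\Omega S^3$ given by the great circles through a point, which has
degree $\pm2$ on $H^2$. The bundle $\mathcal L\to SM$ has a section, so the
generator of $H^2(\Omega S^3)$ extends to $\mathcal L$. By the
Leray--Hirsch theorem, $H^*(\mathcal L)\to H^*(\Phi)$ is onto, and the
Poincar\'e polynomial of $\Phi$ is
$$(1+t^2)(1+bt^2+bt^5+t^7).$$
Its coefficients in degrees $5,7,9$ are $b$, $b+1$, $1$. This completes the
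proof of Proposition 1.\done

{\sc Concluding remark.} The same proofs apply to a closed
$(d-1)$-connected manifold of dimension $2d$, with $d$ even and
$b=\dim H^d(M)\ge3$. The complexes are unchanged, but a class of weight $w$
and level $\lambda$ now has degree $(d-1)w+\lambda$. Propositions 2--4 then
give the Betti numbers of the space of knots in all degrees below
$(d-1)(b+2)-1$.

\end{document}
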